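# The hot spots of heat flow outside a compact set

Claude

*Autonomous unpublished manuscript*

*Running head:* Hot spots in exterior domains

*Key words:* hot spot, exterior domain, heat equation, Brownian hitting distribution, harmonic measure, capacity.

**Abstract.** The large-time position of the maximum points of a solution of the heat equation outside a compact set $A\subset\mathbf R^d$, $d\ge2$, is determined with no symmetry assumed of $A$. For the Dirichlet condition $A$ may be any non-polar compact set. We find the exact rate at which the maximum points recede. Unless a certain first moment of the initial datum vanishes, we show that there is eventually only one of them, and that it approaches an explicit straight line. If the moment vanishes, the direction is governed by a quadrupole, which for $d\ge3$ depends on $A$ alone. For the Neumann condition the maximum points approach those of an explicit solution of Poisson's equation. The centre-of-mass formula that Ishige obtained for a ball is shown to characterize the ball.

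## 1. Introduction and summary of main results

Let $A$ be a compact subset of $\mathbf R^d$, $d\ge2$, with connected complement $\Omega$. We consider the bounded solution of

$$\partial_tu=\tfrac12\Delta u\quad\text{in }\Omega\times(0,\infty),\qquad u(\cdot,0)=\varphi,\tag{1.1}$$

under the homogeneous Dirichlet or Neumann condition. Throughout, $\varphi\ge0$ is bounded, vanishes outside a bounded subset of $\Omega$, and has positive integral. The points at which $u(\cdot,t)$ attains its supremum are called *hot spots*, and their set is denoted by $\mathcal H(t)$. The problem is to locate $\mathcal H(t)$ as $t\to\infty$.

For $A=\emptyset$, Chavel and Karp [2] proved that the hot spots converge to the centre of mass of $\varphi$. Jimbo and Sakaguchi [10] took up the problem for exterior domains and treated radial data outside a ball. Ishige removed the symmetry of the data, first for the Neumann condition [7] and then for the Dirichlet condition [8]. In the latter case the hot spots recede to a distance of order $t^{1/d}$ if $d\ge3$, and $(t/\log t)^{1/2}$ if $d=2$. Ishige and Kabeya [9] obtained parallel results for radial potentials. These works separate variables by spherical harmonics, and to our knowledge the problem has remained open for obstacles other than balls.

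For general $A$ the leading term of $u$ is well understood [1], [3], [6], but it does not locate the hot spots. In the Dirichlet case with $d\ge3$, the temperature on the sphere carrying them is constant up to a relative amount $O(t^{-1+1/d})$, and for even $A$ and $\varphi$ up to $O(t^{-1})$. We identify these small non-radial terms without computing the radial part to the same accuracy. To do so we regard $u$ as the free heat potential of a source distributed over $A\times(0,\infty)$, and control the moments of this source by means of harmonic functions.

Let $U(R)$ be the open ball of radius $R$ about the origin and $\omega$ the area of $\partial U(1)$. Put

$$\gamma_t=(2\pi t)^{-d/2},\qquad p_t(x)=\gamma_te^{-|x|^2/2t},\qquad [\xi]=\xi\otimes\xi-d^{-1}|\xi|^2I .$$

Let $B_t$ be a standard Brownian motion and $\sigma$ its hitting time of $A$.

Suppose $A$ is non-polar. If $d\ge3$, put $h(x)=P_x[\sigma=\infty]$ and normalize the capacity by $1-h(x)\sim\operatorname{Cap}(A)\int_0^\infty p_t(x)\,dt$ as $|x|\to\infty$. If $d=2$, let $h$ be the Green function of $\Omega$ with pole at infinity, so that $h(x)\sim\log|x|$. The harmonic measure from infinity is

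$$\mu=\lim_{|x|\to\infty}P_x[B_\sigma\in\cdot\mid\sigma<\infty];$$

see [13] for these notions. *In the Dirichlet case the origin is always placed at the barycentre of $\mu$.* Define

$$M=\int\varphi h\,dy,\qquad v=\int\varphi(y)\big(y-E_y[B_\sigma;\sigma<\infty]\big)dy,$$

$$S=\int[\xi]\,\mu(d\xi),\qquad T=\int\varphi(y)\big([y]-E_y\big[[B_\sigma];\sigma<\infty\big]\big)dy,$$

and

$$r_t=\begin{cases}(2\operatorname{Cap}(A)\,t/\omega)^{1/d}&(d\ge3),\\ (2t/\log t)^{1/2}&(d=2),\end{cases}\qquad
W=\begin{cases}-d\,S&(d\ge3),\\ M^{-1}T-2S&(d=2).\end{cases}$$

**Summary of Main Results.**

**I. The Dirichlet condition.** Here $A$ is non-polar and otherwise arbitrary, and $u(x,t)=E_x[\varphi(B_t);\sigma>t]$ for $x\in\Omega$.

(i) [Theorem 3.1] *For large $t$ the set $\mathcal H(t)$ is non-empty, and $|x|/r_t\to1$ uniformly over $x\in\mathcal H(t)$.*

(ii) [Theorem 4.1] *If $v\neq0$, then for large $t$ there is exactly one hot spot $x_t$, and $x_t/r_t\to e:=v/|v|$. Its path has an asymptote: if $\Pi$ is the orthogonal projection onto $e^\perp$, then*

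$$\lim_{t\to\infty}\Pi x_t=\begin{cases}-d\,M|v|^{-1}\,\Pi Se&(d\ge3),\\0&(d=2).\end{cases}\tag{1.2}$$

(iii) [Theorem 4.2] *If $v=0$, every limit point of $\mathcal H(t)/r_t$ is a unit eigenvector for the largest eigenvalue of $W$. If that eigenvalue is simple, there are eventually at most two hot spots.*

**II. The Neumann condition.** Here $A$ is the closure of a non-empty bounded open set with smooth boundary and outer normal $n$, and hot spots are taken in $\overline\Omega$. Let $Y:\overline\Omega\to\mathbf R^d$ and $\zeta:\overline\Omega\to\mathbf R$ be harmonic in $\Omega$, with

$$\partial_nY=-n,\quad\partial_n\zeta=-x\cdot n\quad\text{on }\partial A,\qquad |Y|+|\nabla\zeta|=O(|x|^{1-d}).$$

These classical exterior problems determine $Y$, and determine $\zeta$ up to a constant. Put

$$a=\frac{\int(y+Y(y))\varphi(y)\,dy}{\int\varphi\,dy},\qquad \Psi_a(x)=-\tfrac12|x-a|^2+a\cdot Y(x)-\zeta(x).\tag{1.3}$$

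(iv) [Theorem 5.1] *The hot spots remain bounded as $t\to\infty$, and all their limit points maximize $\Psi_a$ over $\overline\Omega$.*

(v) [Theorem 5.2] *Let $A$ be connected. The hot spots converge to $a$ for all data with $|a|$ sufficiently large if and only if $A$ is a ball.*

When both $v$ and $W$ vanish, as for radial data outside a ball, (iii) places no restriction on the direction. We do not pursue that case further.

The remaining sections are as follows.

- §2. The hitting distribution and the representation of $u$.
- §3. The distance of the hot spots.
- §4. The direction of the hot spots. 4.1. The non-radial part of $u$. 4.2. Case $v\ne0$. 4.3. Case $v=0$.
- §5. The insulated obstacle. 5.1. The limit of the hot spots. 5.2. A characterization of the ball.
- §6. Two estimates of the source.

Section 2 quotes the asymptotic form of the hitting distribution from Uchiyama [14], which is used in §§3 and 4. Two error bounds needed in §§4 and 5 are deferred to §6.

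## 2. The hitting distribution and the representation of $u$

The Dirichlet condition is in force in §§2–4. Fix $R\ge1$ such that $U(R)$ contains $A$ and the support of $\varphi$. Constants $C,c$ may depend on $A$ and $\varphi$. Total variation is denoted by $\|\cdot\|$.

**Theorem 2.1** (Uchiyama [14, Theorems 3.1–3.4]). *For $y\in\Omega$ write $P_y[\sigma\in dt,\,B_\sigma\in d\xi]=H(y,t;d\xi)\,dt$. As $t\to\infty$, in total variation and uniformly for $y$ in bounded subsets of $\Omega$,*

$$\gamma_t^{-1}H(y,t;\cdot)\to\operatorname{Cap}(A)h(y)\mu\quad(d\ge3),\qquad t(\log t)^2H(y,t;\cdot)\to2h(y)\mu\quad(d=2).$$

Put

$$Q_s=\int\varphi(y)H(y,s;\cdot)\,dy,\qquad q(s)=Q_s(A),\qquad m(t)=\int\varphi\,dy-\int_0^tq(s)\,ds.$$

Thus $m(t)$ is the heat remaining at time $t$. By Theorem 2.1, $\|Q_t/q(t)-\mu\|\to0$ and

$$\begin{aligned}
&q(t)\sim\operatorname{Cap}(A)M\gamma_t,&&m(t)\to M&&(d\ge3),\\
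&q(t)\sim\frac{2M}{t(\log t)^2},&&m(t)=\int_t^\infty q\,ds\sim\frac{2M}{\log t}&&(d=2).
\end{aligned}\tag{2.1}$$

Consequently, in every dimension,

$$\frac{2q(t)}\omega\sim\frac{m(t)\gamma_t}{t}\,r_t^d,\qquad \frac1t\int_0^ts\,q(s)\,ds=o(m(t)),\qquad m(t/2)\sim m(t).\tag{2.2}$$

Define a finite signed measure on $[0,\infty)\times U(R)$ by

$$\Lambda(ds\,d\xi)=\delta_0(ds)\varphi(\xi)\,d\xi-Q_s(d\xi)\,ds.$$

Then $\int\xi\,d\Lambda=v$ and $\int[\xi]\,d\Lambda=T$. The symmetry of the killed transition density and the strong Markov property give

$$u(x,t)=\int_{[0,t)\times U(R)}p_{t-s}(x-\xi)\,\Lambda(ds\,d\xi)\qquad(x\in\Omega).\tag{2.3}$$

In an integral of this kind we call the contribution of $s\le t/2$ the *early part*, and the rest the *late part*.

For $|x|\ge2R$ and $|\xi|\le R$,

$$|\nabla^jp_\tau(x-\xi)|\le C_jk_j(\tau,x),\qquad k_j(\tau,x):=\tau^{-(d+j)/2}e^{-|x|^2/16\tau}.\tag{2.4}$$

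If $d+j>2$, then $\int_0^\infty k_j\,d\tau=C|x|^{2-d-j}$. We shall also use the identities

$$\int_0^\infty\frac{p_\tau(x)}{\tau}\,d\tau=\frac2{\omega|x|^d},\qquad\int_0^\infty\frac{p_\tau(x)}{\tau^2}\,d\tau=\frac{2d}{\omega|x|^{d+2}}.\tag{2.5}$$

The next lemma allows us to replace the source in the late part by the stationary source $q(t)\mu$.

**Lemma 2.1.** *Let $j\ge1$ and $\delta_t\to0$. Uniformly for $0<|x|\le\delta_t\sqrt t$,*

$$\int_0^{t/2}k_j(\tau,x)\,\|Q_{t-\tau}-q(t)\mu\|\,d\tau+q(t)\int_{t/2}^\infty k_j(\tau,x)\,d\tau=o\big(q(t)|x|^{2-d-j}\big).$$

*Proof.* Fix $0<\varepsilon<1/2$. By (2.1) and the convergence of $Q_t/q(t)$, the norm is at most $(C\varepsilon+o(1))q(t)$ for $\tau\le\varepsilon t$, and at most $Cq(t)$ for $\tau\le t/2$. Moreover

$$\int_{\varepsilon t}^\infty k_j\,d\tau\le C(\varepsilon t)^{(2-d-j)/2}=o(|x|^{2-d-j}).$$

Let $t\to\infty$ and then $\varepsilon\to0$. ∎

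## 3. The distance of the hot spots

**Theorem 3.1.** *For each $\varepsilon>0$ and all sufficiently large $t$,*

$$\emptyset\ne\mathcal H(t)\subset\{x:(1-\varepsilon)r_t\le|x|\le(1+\varepsilon)r_t\}.$$

The proof rests on the following estimates, in which $m=m(t)$.

**Lemma 3.1.** (a) *Uniformly for $|x|\ge r_t/2$,*

$$u(x,t)=m\,p_t(x)+o(m\gamma_t).$$

(b) *If $\delta_t\to0$, then uniformly for $2R\le|x|\le\delta_t\sqrt t$,*

$$\frac t{m\gamma_t}\nabla u(x,t)=-x+r_t^d\frac{x}{|x|^d}+o\big(|x|+r_t^d|x|^{1-d}\big)+O\big(r_t^d|x|^{-d}\big).$$

(c) *Uniformly for $r_t/2\le|x|\le2r_t$,*

$$\frac t{m\gamma_t}\nabla^2u(x,t)=\nabla\Big(-x+r_t^d\frac x{|x|^d}\Big)+o(1).$$

*Proof.* For $s\le t/2$, $|\xi|\le R$ and all $x$, the mean value theorem gives

$$|\nabla^jp_{t-s}(x-\xi)-\nabla^jp_t(x)|\le C\gamma_tt^{-j/2}\big(s/t+t^{-1/2}\big)\qquad(j=0,2),\tag{3.1}$$

$$|\nabla p_{t-s}(x-\xi)-\nabla p_t(x)|\le C\gamma_tt^{-1}\big(1+|x|s/t\big).\tag{3.2}$$

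(a) By (3.1) and (2.2), the early part of (2.3) is $m\,p_t(x)+o(m\gamma_t)$. The late part is at most $Cq(t)\int_0^{t/2}k_0\,d\tau$ in absolute value. This is $O(\gamma_tr_t^{2-d})$ if $d\ge3$ and $O(q(t)\log\log t)$ if $d=2$. In both cases it is $o(m\gamma_t)$.

(b) By (3.2) and (2.2), the early part of $\nabla u$ is

$$\frac{m\gamma_t}t\big(-x+o(|x|)+O(1/m)\big).$$

The last error is admissible, because $1/m=o(r_t)$ and $r_t\le|x|+r_t^d|x|^{1-d}$.

In the late part, replacing $\xi$ by $0$ produces an error $O(q(t)|x|^{-d})$, by (2.4). By Lemma 2.1 and (2.5), what remains is

$$\int_0^{t/2}\frac x\tau\,p_\tau(x)\,q(t-\tau)\,d\tau=\frac{2q(t)}\omega\Big(\frac x{|x|^d}+o(|x|^{1-d})\Big).$$

Now apply the first relation in (2.2).

(c) By (3.1) and $r_t^2/t\to0$, the early part is $-t^{-1}m\gamma_t(I+o(1))$. The late part is treated as in (b), using Lemma 2.1 with $j=2$. The error from replacing $\xi$ by $0$ is now $O(q(t)r_t^{-d-1})=o(m\gamma_t/t)$. ∎

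*Proof of Theorem 3.1.* We may suppose $\varepsilon<1/2$. By (a), $u\sim m\gamma_t$ on $\partial U(r_t)$, whereas for each fixed $\delta>0$ we have $u\le(e^{-\delta^2/2}+o(1))m\gamma_t$ outside $U(\delta\sqrt t)$. Hence there are $\delta_t\to0$, with $\delta_t\sqrt t\ge2r_t$, such that the supremum of $u$ outside $U(\delta_t\sqrt t)$ is less than its maximum on $\partial U(r_t)$.

By (b), for large $t$ the radial derivative $\partial_ru$ is negative for $(1+\varepsilon)r_t\le|x|\le\delta_t\sqrt t$. Also by (b), there is $R_1=R_1(\varepsilon)\geq 2R$ such that for large $t$

$$\partial_ru(x,t)\ge\frac\varepsilon2\,\frac{m\gamma_t}t\,r_t^d|x|^{1-d}\qquad\big(R_1\le|x|\le(1-\varepsilon)r_t\big).\tag{3.3}$$

It remains to exclude $\Omega\cap U(R_1)$. The quantity $t^{-1}r_t^d\int_{R_1}^{r_t/2}r^{1-d}dr$ has a positive limit, for $d=2$ as well as for $d\geq3$. Integrating (3.3) and using (a) on $\partial U(r_t/2)$, we obtain $c>0$ with

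$$\sup_{|y|=R_1}u(y,t)\le(1-c)\,m(t)\gamma_t\quad\text{for all large }t.$$

Let $\tau$ be the exit time from $U(R_1)$. For $x\in\Omega\cap U(R_1)$, the strong Markov property gives

$$u(x,t)\le\sup_{|y|=R_1,\ t-\sqrt t\le s\le t}u(y,s)+(\sup\varphi)\,P_x[\tau>\sqrt t\,].$$

The last probability is at most $Ce^{-c'\sqrt t}$. Thus $u(x,t)\le(1-c/2)m\gamma_t$ in this region for large $t$. The supremum of $u$ is therefore attained, and only in the stated shell. ∎

## 4. The direction of the hot spots

### 4.1. The non-radial part of $u$

We write $x=r_tz$ with $1/2\le|z|\le2$. The symbol $o_2(\varepsilon_t)$ denotes a function which, together with its $z$-derivatives of orders one and two, is $o(\varepsilon_t)$ uniformly on this shell. Put

$$w(z)=-d\,\frac{z\cdot Sz}{|z|^{d+2}}+\mathbf 1_{\{d=2\}}\frac{z\cdot Tz}M .$$

On the unit sphere $w(\theta)=\theta\cdot W\theta$.

**Proposition 4.1.** *There is a smooth function $u^0_t$ of one variable such that*

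$$u(r_tz,t)=u^0_t(|z|)+\frac{r_t}t\,p_t(r_tz)\,v\cdot z+\frac{m\gamma_t}{2t}\,w(z)+o_2\Big(\frac{m\gamma_t}t\Big).\tag{4.1}$$

*Proof.* Taylor's formula in $\xi$ reads

$$p_\tau(x-\xi)=\Big(p_\tau(x)+\frac{|\xi|^2}{2d}\Delta p_\tau(x)\Big)-\xi\cdot\nabla p_\tau(x)+\frac{x\cdot[\xi]x}{2\tau^2}\,p_\tau(x)+E_\tau(x,\xi),$$

where $|\nabla_x^jE_\tau|\le Ck_{3+j}(\tau,x)$ for $j=0,1,2$. Insert this into (2.3). The first term is radial and defines $u^0_t$. We treat the other three in turn, noting that a $z$-derivative is $r_t$ times an $x$-derivative.

*The remainder.* Its early part, with two $z$-derivatives, is $O(\gamma_tt^{-3/2})$. Its late part is $O(q(t)r_t^{-d-1})$, which is $O(m\gamma_t/(tr_t))$ by (2.2). Both are $o_2(m\gamma_t/t)$.

*The quadratic term.* In the early part, replacing $\tau=t-s$ by $t$ changes the integrand, and its first two $z$-derivatives, by $O((s/t)\gamma_tr_t^2/t^2)$. Since $\Lambda$ is finite and $\int[\xi]\,d\Lambda=T$, the early part equals

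$$\frac{\gamma_t}{2t}\,\frac{r_t^2}{t}\,\big(z\cdot Tz+o_2(1)\big).$$

Here $r_t^2/t=o(m)$ if $d\ge3$, while $r_t^2/t\sim m/M$ if $d=2$.

In the late part, the integrand is $\frac12\operatorname{tr}([\xi]\nabla^2p_\tau(x))$, so Lemma 2.1 applies with $j=2,3,4$. By (2.5) and (2.2), the late part equals

$$-\frac{d\,q(t)}\omega\,\frac{x\cdot Sx}{|x|^{d+2}}+o_2\big(q(t)r_t^{-d}\big)=\frac{m\gamma_t}{2t}\Big(-d\,\frac{z\cdot Sz}{|z|^{d+2}}+o_2(1)\Big).$$

The two parts together give the term in $w$.

*The linear term.* We have $\int_{[0,s]\times U(R)}\xi\,d\Lambda=v+D(s)$, where

$$D(s)=\int\varphi(y)\,E_y[B_\sigma;\,s<\sigma<\infty]\,dy.$$

Since $\nabla p_\tau(x)\to0$ as $\tau\downarrow0$, integration by parts in $s$ shows that the linear term equals

$$-v\cdot\nabla p_t(x)-\frac12\int_0^tD(s)\cdot\nabla\Delta p_{t-s}(x)\,ds.$$

The first summand is the term in $v$ in (4.1). For the second we use the bound

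$$|D(s)|\le C(1+s)^{-d/2}\log(2+s),\tag{4.2}$$

which is proved in Lemma 6.1 and is where the choice of origin enters. By (4.2), the $z$-derivatives of order $j\le2$ of the integral are bounded by

$$Cr_t^j\int_0^t|D(s)|\,k_{3+j}(t-s,x)\,ds\le C\gamma_t\big(t^{-3/2}(\log t)^2+r_t^{-d-1}\log t\big).$$

The right side is $o(m\gamma_t/t)$ in every dimension. ∎

### 4.2. Case $v\ne0$

We first reduce the problem to one on the unit sphere, in a form that serves for both cases. Put $F_t(z)=t\,u(r_tz,t)/(m\gamma_tr_t^2)$ and

$$(\varepsilon_t,\ g(z))=\begin{cases}\big(1/(mr_t),\ v\cdot z\big)&(v\ne0),\\ \big(1/(2r_t^2),\ w(z)\big)&(v=0).\end{cases}$$

Then $\varepsilon_t\to0$. By (4.1), $F_t$ is the sum of a radial function and $\varepsilon_tg_t$, where $g_t\to g$ in $C^2$ on the shell.

**Lemma 4.1.** *Every limit point of $\mathcal H(t)/r_t$ maximizes $g$ on $\partial U(1)$. If $\theta_0$ is a non-degenerate maximum point of $g$ on the sphere, then some neighbourhood of $\theta_0$ contains at most one point of $\mathcal H(t)/r_t$ for all large $t$.*

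*Proof.* Use polar coordinates $z=\rho\theta$. By Lemma 3.1, uniformly on the shell,

$$\partial_\rho F_t\to-\rho+\rho^{1-d},\qquad\partial_\rho^2F_t\to-1-(d-1)\rho^{-d}<0.$$

So for large $t$ the function $\rho\mapsto F_t(\rho\theta)$ has a unique critical point $\rho_t(\theta)$ in $[1/2,2]$. This point is its maximum, and $\rho_t\to1$ uniformly. By the implicit function theorem,

$$\nabla_\theta\rho_t=-\frac{\partial_\rho\nabla_\theta F_t}{\partial_\rho^2F_t}=O(\varepsilon_t).$$

Put $f_t(\theta)=\varepsilon_t^{-1}F_t(\rho_t(\theta)\theta)$. Its gradient is $\nabla_\theta g_t$ evaluated at $(\rho_t(\theta),\theta)$, and hence converges in $C^1$ to the spherical gradient of $g$. After subtraction of constants, $f_t$ therefore converges to $g$ in $C^2(\partial U(1))$.

By Theorem 3.1, the hot spots are exactly the points $r_t\rho_t(\theta)\theta$ for which $\theta$ maximizes $f_t$. Uniform convergence gives the first assertion. For the second, note that for large $t$ the function $f_t$ is strictly concave in a fixed coordinate ball about $\theta_0$. ∎

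**Theorem 4.1.** *Let $v\ne0$ and $e=v/|v|$. For all large $t$, the set $\mathcal H(t)$ consists of a single point $x_t$. Moreover $x_t/r_t\to e$, and (1.2) holds.*

*Proof.* The only maximum point of $v\cdot\theta$ on the sphere is $e$, and it is non-degenerate. This gives everything except (1.2).

Let $\theta_t=x_t/|x_t|$. The spherical gradient of (4.1) vanishes at the hot spot, and that of $w$ tends there to $2\Pi We$. Dividing by $\gamma_t/t$, we find

$$|x_t|\,e^{-|x_t|^2/2t}\big(v-(v\cdot\theta_t)\theta_t\big)+m(t)\big(\Pi We+o(1)\big)=0 .$$

Applying $\Pi$ gives $(|v|+o(1))\,\Pi x_t=m(t)(\Pi We+o(1))$. Now (1.2) follows from (2.1). ∎

### 4.3. Case $v=0$

**Theorem 4.2.** *Let $v=0$. Every limit point of $\mathcal H(t)/r_t$ is a unit eigenvector of $W$ for its largest eigenvalue. If this eigenvalue is simple, with unit eigenvectors $\pm e$, then for large $t$ the set $\mathcal H(t)/r_t$ consists of at most one point near $e$ and at most one near $-e$.*

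*Proof.* Apply Lemma 4.1 to $g(\theta)=\theta\cdot W\theta$. Its maximum points are the stated eigenvectors, and they are non-degenerate if the eigenvalue is simple. ∎

**Remark 1.** If $A=-A$ and $\varphi$ is even, then $v=0$ and $\mathcal H(t)=-\mathcal H(t)$. In the simple case there are then exactly two hot spots.

For example, let $d\ge3$ and let $A$ be an ellipsoid with semi-axes $\ell_1<\ell_2\le\dots\le\ell_d$. Its equilibrium measure is the linear image of the uniform measure on the sphere, so $\int\xi_i\xi_j\,d\mu=\delta_{ij}\ell_i^2/d$. For every even $\varphi$, the two hot spots therefore recede in the directions of the shortest axis. This is so even if the heat is initially concentrated near the longest axis.

## 5. The insulated obstacle

In this section $u$ satisfies the Neumann condition, $A$ is as in Part II of §1, and $M=\int\varphi\,dy$. The origin is arbitrary, and $R$ is chosen as in §2.

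The domain $\Omega$ is inner uniform, so its Neumann heat kernel satisfies Gaussian upper bounds [5]. The same is then true of the time derivatives of the kernel [4]. We use these facts in the form

$$|\partial_t^ku(x,t)|\le Ct^{-d/2-k}e^{-|x|^2/Ct}\qquad(t\ge1,\ x\in\overline\Omega,\ k=0,1,2).\tag{5.1}$$

### 5.1. The limit of the hot spots

Fix $x_0\in\partial A$.

**Theorem 5.1.** *As $t\to\infty$,*

$$\Psi^t(x):=\frac t{M\gamma_t}\big(u(x,t)-u(x_0,t)\big)\longrightarrow\Psi_a(x)-\Psi_a(x_0)\quad\text{in }C^1_{\rm loc}(\overline\Omega).\tag{5.2}$$

*For large $t$, the set $\mathcal H(t)$ is non-empty and lies in a fixed ball. Consequently its limit points maximize $\Psi_a$ over $\overline\Omega$.*

We first derive a substitute for (2.3). Choose a smooth function $\beta$ with $\beta(0)=0$ and $\beta(t)=u(x_0,t)$ for $t\ge1$. Let $\tilde u$ equal $u$ on $\Omega$ and $\beta(t)$ on $A$. By Green's formula, $(\partial_t-\frac12\Delta)\tilde u=G_t$ in the sense of distributions on $\mathbf R^d$, where

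$$\langle G_t,\psi\rangle=\beta'(t)\int_A\psi\,d\xi+\frac12\int_{\partial A}\big(u(\xi,t)-\beta(t)\big)\,\partial_n\psi .\tag{5.3}$$

Duhamel's formula gives, for $|x|\ge2R$,

$$u(x,t)=\int p_t(x-\xi)\varphi(\xi)\,d\xi+\int_0^t\langle G_s,\,p_{t-s}(x-\cdot)\rangle\,ds.\tag{5.4}$$

Put $b(t)=\sup\{|u(x,t)-\beta(t)|:x\in\overline\Omega,\ |x|\le2R\}$. In Lemma 6.2 we prove that $b(t)\le C(1+t)^{-d/2-1}$. Together with (5.1), this yields

$$|\langle G_s,\psi\rangle|\le C(1+s)^{-d/2-1}\|\psi\|_{C^1(A)}.\tag{5.5}$$

**Lemma 5.1.** *We have*

$$\int_0^\infty\langle G_s,1\rangle\,ds=0,\qquad \int\xi\,\varphi(\xi)\,d\xi+\int_0^\infty\langle G_s,\xi\rangle\,ds=Ma .$$

*Proof.* The first identity holds because $\beta(0)=\beta(\infty)=0$. The left side of the second is the limit, as $t\to\infty$, of

$$\int x\,\tilde u(x,t)\,dx=\int_\Omega(x+Y)u\,dx-\int_\Omega Yu\,dx+\beta(t)\int_Ax\,dx.$$

The function $x+Y$ is harmonic, grows linearly, and has zero normal derivative on $\partial A$. The first integral on the right is therefore constant in time and equals $Ma$. The second tends to zero, because $Y$ vanishes at infinity, $u\to0$ uniformly, and $\int_\Omega u\,dx=M$. The third tends to zero as well. ∎

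*Proof of Theorem 5.1.* **Step 1.** We estimate (5.4), counting its first term with the early part.

By (5.5), Lemma 5.1 and dominated convergence, the early part is $Mp_t(x)+o(\gamma_t)$ uniformly in $x$. The late part is at most $Ct^{-d/2-1}\int_0^{t/2}(k_0+k_1)\,d\tau=o(\gamma_t)$. Using the bound on $b(t)$ for $|x|\le2R$, we obtain

$$u(x,t)=Mp_t(x)+o(\gamma_t)\quad\text{uniformly on }\overline\Omega.\tag{5.6}$$

Next let $\delta_t\to0$ and $2R\le|x|\le\delta_t\sqrt t$. For $s\le t/2$, the function

$$\xi\mapsto(t/\gamma_t)\nabla p_{t-s}(x-\xi)+(x-\xi)$$

has $C^1(U(R))$-norm at most $C|x|(s/t+\delta_t^2)$. So, by (5.5) and Lemma 5.1, the early part of $(t/\gamma_t)\nabla u$ is $M(a-x)+o(|x|)$. Its late part is at most $C\int_0^\infty(k_1+k_2)\,d\tau$. Hence, uniformly in this range,

$$\nabla\Psi^t(x)=a-x+o(|x|)+O(|x|^{1-d}).\tag{5.7}$$

**Step 2.** By (5.6), there are $\delta_t\to0$ such that for large $t$ the supremum of $u$ is attained, and only in $U(\delta_t\sqrt t)$. By (5.7), there is a fixed $R_1$ such that $\partial_ru<0$ for $R_1\le|x|\le\delta_t\sqrt t$. So all hot spots satisfy $|x|\le R_1$.

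**Step 3.** For bounded $x$, the functions $\lambda\mapsto u(x,\lambda t)/(M\gamma_t)$ converge to $\lambda^{-d/2}$ uniformly on $[1,2]$, by (5.6). Their second derivatives are bounded by (5.1), so their first derivatives also converge. Thus, locally uniformly in $\overline\Omega$,

$$\Delta\Psi^t=\frac{2t\,\partial_tu}{M\gamma_t}\to-d .$$

The functions $\Psi^t$ are locally bounded uniformly in $t$, by the bound on $b(t)$ and (5.7). They satisfy $\partial_n\Psi^t=0$. The $W^{2,p}$ estimates for the Neumann problem show that they are relatively compact in $C^1_{\rm loc}(\overline\Omega)$. By (5.7), any limit $\Psi$ solves

$$\Delta\Psi=-d\ \text{ in }\Omega,\qquad\partial_n\Psi=0\ \text{ on }\partial A,\qquad\nabla\Psi=a-x+O(|x|^{1-d}).$$

The function $\Psi_a$ solves the same problem. The difference $f=\Psi-\Psi_a$ is harmonic, with zero normal derivative and $\nabla f=O(|x|^{1-d})$. Its flux through large spheres vanishes, so $f$ is a constant plus $O(|x|^{1-d})$. Green's identity then gives $\nabla f=0$. This proves (5.2), and the last assertion follows from Step 2. ∎

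### 5.2. A characterization of the ball

**Theorem 5.2.** *Let $A$ be connected. The following are equivalent.*

(a) *For every $\varphi$ with $|a|$ sufficiently large, the hot spots converge to $a$.*

(b) *$A$ is a ball.*

*Proof.* That (b) implies (a) is due to Ishige [7], and we recover it as follows. If $A=\overline{U(L)}$, then

$$Y=\frac{L^d\,x}{(d-1)|x|^d},\qquad\nabla\zeta=-\frac{L^d\,x}{|x|^d}.$$

On each sphere $|x|=r$, the function $\Psi_a$ is largest in the direction of $a$. Along that ray its derivative is $(|a|-r)(1-L^d/r^d)$. So $a$ is its only maximum point when $|a|>L$.

Now suppose (a). Every $a\in\mathbf R^d$ arises from some $\varphi$: since $Y$ is bounded, one may place suitable masses near the vertices of a large simplex surrounding $a$. By Theorem 5.1, $\nabla\Psi_a(a)=0$ for all large $|a|$. In other words,

$$\sum_jx_j\nabla Y_j(x)=\nabla\zeta(x)\tag{5.8}$$

for large $|x|$, and hence throughout $\Omega$ by analyticity.

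Put $\eta=x\cdot Y-\zeta$. Then $\nabla\eta=Y$ by (5.8). Taking the divergence of (5.8) gives $\operatorname{div}Y=0$, so $\eta$ is harmonic. Write $\Phi(f)=\int_{\partial A}\partial_nf$, and let $|A|$ be the volume of $A$. Computing fluxes on large spheres gives $\Phi(x\cdot\nabla\eta)=(2-d)\Phi(\eta)$. Since $x\cdot\nabla\eta=\eta+\zeta$ and $\Phi(\zeta)=-d|A|$, we obtain

$$\int_\Omega|\nabla Y|^2dx=\int_{\partial A}Y\cdot n=\Phi(\eta)=\frac d{d-1}|A|.\tag{5.9}$$

This is the case of equality in the classical lower bound for the mean virtual mass of $A$. We conclude by means of the Newtonian potential, as in the work of Kang and Milton [11] and Liu [12] on such extremal inclusions.

Let $N$ be the Newtonian potential (logarithmic if $d=2$) with $\Delta N=\mathbf 1_A$. Plancherel's theorem and Green's formula give, respectively,

$$\int_{\mathbf R^d}|\nabla^2N|^2dx=|A|,\qquad\int_\Omega\nabla Y:\nabla^2N\,dx=\int_{\partial A}n\cdot\nabla N=|A|.$$

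By the Schwarz inequality and (5.9), $\int_\Omega|\nabla^2N|^2\ge(1-1/d)|A|$. Therefore $\int_A|\nabla^2N|^2\le|A|/d$. Since $\Delta N=1$ in the interior of $A$, this forces $\nabla^2N=I/d$ there. As $A$ is connected, after a translation we have $\nabla N=x/d$ on $A$.

The functions $x_i\partial_jN-x_j\partial_iN$ are harmonic in $\Omega$ and vanish on $\partial A$ and at infinity. Hence they vanish identically. Thus $N$ is radial near infinity, and by analytic continuation

$$\nabla N=\frac{|A|}{\omega}\,\frac{x}{|x|^d}\qquad\text{in }\Omega\setminus\{0\}.$$

Since $\nabla N$ is continuous across $\partial A$, we get $|x|^d=d|A|/\omega$ on $\partial A$. So $A$ is a ball. ∎

## 6. Two estimates of the source

We now supply the two bounds used above. The first relies only on §2, and the second only on (2.4), (5.1), (5.3) and (5.4).

### 6.1. The first moment of the late hitting distribution

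**Lemma 6.1.** *If $\int\xi\,\mu(d\xi)=0$, then (4.2) holds.*

*Proof.* Since $D$ is bounded, we may suppose $s\ge2$. Put $\chi(y)=E_y[B_\sigma;\sigma<\infty]$. By the Markov property at time $s$,

$$D(s)=\int_\Omega u(y,s)\chi(y)\,dy.$$

The function $\chi$ is bounded and harmonic in $\Omega$. By the definition of $\mu$ and the hypothesis, $\chi(y)=o(|y|^{2-d})$ as $|y|\to\infty$. Its expansion in spherical harmonics outside $U(R)$ therefore has no term of degree zero. Consequently its even and odd parts satisfy

$$|\chi_{\rm even}(y)|\le C|y|^{-d},\qquad|\chi_{\rm odd}(y)|\le C|y|^{1-d}\qquad(|y|\ge2R).$$

We have $u(y,s)\le Cs^{-d/2}$ everywhere, and $u(y,s)\le Ck_0(s,y)$ for $|y|\ge2R$. So the ball $U(2R)$ and the even part together contribute $O(s^{-d/2}\log s)$ to $D(s)$.

The odd part contributes $\frac12\int_{|y|\ge2R}\big(u(y,s)-u(-y,s)\big)\chi_{\rm odd}(y)\,dy$. For $|\xi|\le R$ and $|y|\ge2R$,

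$$|p_\tau(y-\xi)-p_\tau(-y-\xi)|=|p_\tau(y-\xi)-p_\tau(y+\xi)|\le Ck_1(\tau,y).$$

Moreover,

$$\int_{|y|\ge2R}k_1(\tau,y)\,|y|^{1-d}\,dy\le C(1+\tau)^{-d/2}.$$

By (2.3), the contribution of the odd part is thus at most

$$Cs^{-d/2}+C\int_0^s(1+s-s')^{-d/2}q(s')\,ds'.$$

Split this integral at $s/2$. Since $q$ is integrable and $q(s')=O((s')^{-d/2})$ for large $s'$, the result is $O(s^{-d/2}\log s)$. ∎

### 6.2. The oscillation near an insulated obstacle

**Lemma 6.2.** *In the setting of §5, $b(t)\le C(1+t)^{-d/2-1}$.*

*Proof.* Let $L\ge2R$ and $t\ge2$. Constants that may depend on $L$ are written $C_L$, and those written $C$ do not depend on $L$.

If $|x|=L$, $|\xi|\le R$ and $s\le t/2$, the first and second derivatives of $p_{t-s}$ at $x-\xi$ are at most $C_Lt^{-d/2-1}$. Differentiate (5.4), and use (5.3) together with $|\beta'(s)|\le C(1+s)^{-d/2-1}$. Bounding the late part by (2.4), we obtain

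$$\sup_{|x|=L}|\nabla u(x,t)|\le C_Lt^{-d/2-1}\Big(1+\int_0^tb\,ds\Big)+CL^{-d}\sup_{[t/2,t]}b.\tag{6.1}$$

Let $f$ be the harmonic function in $\Omega\cap U(L)$ that equals $u(\cdot,t)$ on $\partial U(L)$ and has zero normal derivative on $\partial A$. By (5.1), $|\Delta u|\le Ct^{-d/2-1}$, so $|u-f|\le C_Lt^{-d/2-1}$. By the maximum principle, the oscillation of $f$ is at most $\pi L$ times the left side of (6.1). Therefore

$$b(t)\le CL^{1-d}\sup_{[t/2,t]}b+C_Lt^{-d/2-1}\Big(1+\int_0^tb\,ds\Big).$$

Fix $L$ so large that $2^{d/2+1}CL^{1-d}\le1/2$. The finite quantity $b^*(t)=\sup_{1\le s\le t}s^{d/2+1}b(s)$ then satisfies

$$b^*(t)\le\tfrac12b^*(t)+C_L\Big(1+\int_0^tb\,ds\Big),$$

and so

$$b(t)\le C_L\,t^{-d/2-1}\Big(1+\int_0^tb\,ds\Big).\tag{6.2}$$

By (5.1), $b(s)\le C(1+s)^{-d/2}$, so the integral in (6.2) is $O(\log t)$. Then (6.2) shows that $b$ is integrable on $(0,\infty)$, and a second application of (6.2) proves the lemma. ∎
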